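# A short proof of the formula for the Coble quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grushevsky and Salvati Manni expressed the Coble quartic as a polynomial with 134 terms, whose coefficients are products of theta constants, and also as a modular symmetrization. We prove both formulas by hand. The first follows by computing two directional derivatives at a quarter period. The second then follows from Schur's lemma, which also gives the constant of proportionality. Existence and uniqueness of the Heisenberg-invariant quartic singular along the Kummer threefold are proved along the way.

## 1. The results

### Notation

Let $\tau$ lie in the Siegel upper half-space $\mathbb H_3$, and let $z\in\mathbb C^3$. For $a,b\in\mathbb Z^3$ put
$$\theta[a;b](\tau,z)=\sum_{n\in\mathbb Z^3+a/2}\exp \pi i\big(n^\top\tau n+n\cdot(2z+b)\big).$$
Represent the elements of $V=\mathbb F_2^3$ by vectors in $\{0,1\}^3$. For $a,b,\sigma\in V$ put
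$$\theta_{a,b}=\theta[a;b](\tau,0),\qquad \Theta_\sigma(\tau,z)=\theta[\sigma;0](2\tau,2z),\qquad \chi_{18}=\prod_{a\cdot b\ \mathrm{even}}\theta_{a,b}.$$
Subscripts are added in $V$, whereas entries in square brackets are added in $\mathbb Z^3$. We often suppress $\tau$.

The Kummer threefold $\mathcal K_\tau\subset\mathbb P^7$ is the image of $z\mapsto\Theta(z)=(\Theta_\sigma(z))_{\sigma\in V}$. A form in the coordinates $x_\sigma$ is *singular along* $\mathcal K_\tau$ if its gradient vanishes there.

Let $\mathcal Q$ be the space of *Heisenberg-invariant* quartic forms, that is, those invariant under all substitutions $x_\sigma\mapsto(-1)^{b\cdot\sigma}x_\sigma$ and $x_\sigma\mapsto x_{\sigma+a}$. A quartic monomial is fixed by the sign changes exactly when its four indices add up to zero. Hence $\mathcal Q$ has the basis
$$Q_U=\sum_{K\in V/U}\ \prod_{\sigma\in K}x_\sigma^{4/|U|},$$
indexed by the fifteen proper subspaces $U$ of $V$: the zero subspace, seven lines $L$, and seven planes $M$.

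The condition $\chi_{18}(\tau)\neq0$ says that $\tau$ is a period matrix of a non-hyperelliptic curve of genus three. In this case the *Coble quartic* is the nonzero form in $\mathcal Q$, unique up to a scalar, that is singular along $\mathcal K_\tau$.

For each proper subspace $U$ put
$$P_U=\varepsilon_U\prod_{a\in U,\ b\in U^\perp}\theta_{a,b},\qquad H_U=\frac{\chi_{18}}{P_U},$$
where $\varepsilon_U=-1$ for $U=\langle111\rangle$ and $\varepsilon_U=1$ otherwise. Up to sign, $H_U$ is a product of 28 theta constants. Define
$$\boxed{\ \mathcal C_\tau=H_0Q_0-2\sum_L\,(H_0+2H_L)\,Q_L+8\sum_M\Big(H_0+\sum_{L\subset M}H_L+2H_M\Big)Q_M.\ }\tag{1}$$

**Theorem 1.** *For every $\tau$, the form $\mathcal C_\tau$ is singular along $\mathcal K_\tau$. If $\chi_{18}(\tau)\ne0$, then $\mathcal C_\tau\neq0$, and every form in $\mathcal Q$ singular along $\mathcal K_\tau$ is a multiple of $\mathcal C_\tau$. Thus (1) is the Coble quartic.*

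Formula (1) has $8+56+70=134$ terms and is exactly the formula of [GS, Theorem 15]. The forms $Q_\alpha$ and $Q'_\alpha$ of that paper are our $Q_{\langle\alpha\rangle}$ and $Q_{\alpha^\perp}$. Its coefficients are $s_1=H_0$ and the following.

| $\alpha$ | 001 | 010 | 011 | 100 | 101 | 110 | 111 |
|---|---|---|---|---|---|---|---|
| $H_{\langle\alpha\rangle}$ | $s_6$ | $s_3$ | $s_9$ | $s_2$ | $s_7$ | $s_4$ | $-s_{10}$ |
| $H_{\alpha^\perp}$ | $s_5$ | $s_8$ | $s_{11}$ | $s_{12}$ | $s_{13}$ | $s_{14}$ | $s_{15}$ |

Let $\Gamma=\mathrm{Sp}(6,\mathbb Z)$, and let $\Gamma_0(2)$ be the subgroup of index 135 whose lower left block is even. The group $\Gamma$ acts on families of quartics by the weight 16 Jacobi action $F\mapsto F|\gamma$, recalled in §3.

**Theorem 2.** *We have $\mathcal C|\gamma=\mathcal C$ for all $\gamma\in\Gamma$. The family $R=H_0Q_0$ is invariant under $\Gamma_0(2)$, and*
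$$\sum_{\gamma\in\Gamma_0(2)\backslash\Gamma}R|\gamma=9\,\mathcal C .$$

This is [GS, Theorem 14], where the constant is left undetermined.

### Previous work

Coble [C, §33] discovered the quartic. The modern proofs of its existence and uniqueness in [OP] and [B] use the projective normality of $\mathcal K_\tau$. It is also known that its singular locus is exactly $\mathcal K_\tau$, and that it is the only quartic singular along $\mathcal K_\tau$ even without the invariance condition [NR, L, B]. We use none of these results.

I know of three derivations of its coefficients in terms of theta constants.

- Ren, Sam, Schrader and Sturmfels [RSSS, Theorem 7.1] computed the quartic as a polynomial with 372060 terms.
- Grushevsky and Salvati Manni [GS] found the two formulas above. Their proof uses Coble's invariants of seven points in $\mathbb P^2$, del Pezzo surfaces, Aronhold sets, and the genus three Jacobi derivative formula. It finishes with a Magma decomposition of a tensor product of representations and a Maple summation over 135 cosets.
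- Dalla Piazza and Salvati Manni [DS] obtained the quartic, by computer, from the Fourier–Jacobi expansion of a theta relation in genus four.

### What is new

The formulas are due to [GS]. The contribution here is the proof, together with the constant 9.

The main observation is that (1) becomes simple when evaluated at the indicator vectors $\mathbf 1_U\in\mathbb C^V$ of the subspaces. For $F=\sum c_UQ_U$ we have
$$F(\mathbf 1_0)=c_0,\qquad F(\mathbf 1_L)=2c_0+c_L,\qquad F(\mathbf 1_M)=4c_0+2\sum_{L\subset M}c_L+c_M.\tag{2}$$
This system is triangular, so the fifteen values determine $F$. Substituting the coefficients of (1) shows that **(1) is equivalent to**
$$\mathcal C_\tau(\mathbf 1_U)=(-4)^{\dim U}H_U\qquad\text{for all }U\subsetneq V.\tag{3}$$
For a flag $0\subset L\subset M$, each of the two successive ratios in (3) is forced by the vanishing of a single directional derivative. The resulting proof of Theorem 1 uses only the periodicity and addition formulas for theta functions. It needs no curves, invariant theory, modular transformations or machine computation.

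Some of the ideas are classical. Lemma 3 below is Coble's dimension count (compare [OP, §3]), written with Fourier coefficients. Restriction to the fixed space of a half period, and the use of quarter periods, come from Schottky–Jung theory; see [vG, OP] and, for the Coble quartic, [D, §5.2]. The equation of a Kummer surface is classically recovered from one of its nodes; see [RSSS, Example 1.1].

## 2. Proof of Theorem 1

The following identities, for $m\in\mathbb Z^3$, are immediate from the defining series:
$$\theta[a;b](z+\tfrac m2)=\theta[a;b+m](z),\qquad \theta[a;b+2m]=(-1)^{a\cdot m}\,\theta[a;b],\tag{4}$$
$$\Theta_\sigma(-z)=\Theta_\sigma(z),\qquad \Theta_\sigma(z+\tfrac m2)=(-1)^{\sigma\cdot m}\,\Theta_\sigma(z),\tag{5}$$
$$\Theta_\sigma(z+\tfrac{\tau m}2)=e^{-\pi i(m^\top\tau m/2+2m\cdot z)}\,\Theta_{\sigma+m}(z).\tag{6}$$
For $u,v\in V$ put $q_{u,v}(x)=\sum_{\sigma}(-1)^{v\cdot\sigma}x_\sigma x_{\sigma+u}$. The addition formula states that
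$$q_{u,v}(\Theta(z))=\theta[u;v](\tau,0)\;\theta[u;v](\tau,2z).\tag{7}$$
It follows by multiplying the two series on the right and replacing their summation variables $n,n'$ by $(n\pm n')/2$.

**Lemma 3.** *For every $\tau$, some nonzero $F\in\mathcal Q$ is singular along $\mathcal K_\tau$.*

*Proof.* For $F\in\mathcal Q$ let $g(z)=(\partial F/\partial x_0)(\Theta(z))$. In each monomial of $\partial F/\partial x_0$ the three indices add up to zero. So by (5), $g$ is even and $\frac12\mathbb Z^3$-periodic:
$$g(z)=\sum_{k\in\mathbb Z^3}g_k\,e^{4\pi i\,k\cdot z},\qquad g_{-k}=g_k .$$
By (6), $g(z+\tau m)=e^{-6\pi i(m^\top\tau m+2m\cdot z)}g(z)$, so $g_{k+3m}$ is a nonzero multiple of $g_k$. Hence $g=0$ as soon as $g_k=0$ for one $k$ in each of the 14 classes of $(\mathbb Z/3)^3/\pm1$. These are 14 linear conditions on the 15-dimensional space $\mathcal Q$, so some $F\neq0$ has $g=0$.

By (6), the permutations $x_\sigma\mapsto x_{\sigma+a}$ preserve $\mathcal K_\tau$. They also preserve $F$. Therefore the other seven partial derivatives of $F$ vanish on $\mathcal K_\tau$ as well. ∎

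**Lemma 4.** *Let $L\subset M$ be a line and a plane in $V$, and write $M=\beta^\perp$. If the gradient of $F\in\mathcal Q$ vanishes at $p=\Theta(\beta/4)$, then*
$$F(\mathbf 1_L)\,P_L=-4\,F(\mathbf 1_0)\,P_0,\qquad F(\mathbf 1_M)\,P_M=-4\,F(\mathbf 1_L)\,P_L .$$

*Proof.* Choose a basis $a,a',a''$ of $V$ with $L=\langle a\rangle$ and $M=\langle a,a'\rangle$. The dual basis has the form $b,b',\beta$, and $L^\perp=\langle b',\beta\rangle$.

*The values of the quadrics at $p$.* By (7) and (4),
$$q_{u,v}(p)=(-1)^{\sum_iu_iv_i\beta_i}\;\theta_{u,v}\,\theta_{u,v+\beta}.$$
Consequently, with all quadrics evaluated at $p$,
$$\begin{aligned}
P_0&=q_{0,0}\;q_{0,b'}\;q_{0,b}\;q_{0,b+b'},\\
P_L&=q_{0,0}\;q_{0,b'}\;q_{a,0}\;q_{a,b'},\\
P_M&=q_{0,0}\;q_{a,0}\;q_{a',0}\;q_{a+a',0}.
\end{aligned}\tag{8}$$
Only $q_{a,b'}$ can contribute a sign, and we check that this sign is $\varepsilon_L$. Both $b'$ and $\beta$ have an even number of ones on the support of $a$. If that support has one or two elements, it follows that $\sum a_ib'_i\beta_i$ is $0$ or $2$. If $a=111$, then $b'$ and $\beta$ are distinct vectors with two ones each, and the sum is $1$.

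*Two derivatives.* By (5),
$$p_\sigma=\Theta_\sigma(-\tfrac\beta4+\tfrac\beta2)=(-1)^{\sigma\cdot\beta}p_\sigma,$$
so $p_\sigma=0$ for $\sigma\notin M$. Thus $p$ lies in the coordinate subspace $\mathbb C^M$, and the gradient of $f=F|_{\mathbb C^M}$ vanishes at $p$. In the coordinates $(X,Y,Z,T)=(x_0,x_a,x_{a'},x_{a+a'})$,
$$\begin{aligned}f={}&c_0(X^4+Y^4+Z^4+T^4)+c_L(X^2Y^2+Z^2T^2)\\&+c_{L'}(X^2Z^2+Y^2T^2)+c_{L''}(X^2T^2+Y^2Z^2)+c_M\,XYZT,\end{aligned}$$
where $L',L''$ are the other two lines in $M$. On $\mathbb C^M$ the quadrics are
$$\begin{aligned}
q_{0,b}&=X^2-Y^2+Z^2-T^2,& q_{a,0}&=2(XY+ZT),& q_{a',0}&=2(XZ+YT),\\
q_{0,b+b'}&=X^2-Y^2-Z^2+T^2,& q_{a,b'}&=2(XY-ZT),& q_{a+a',0}&=2(XT+YZ),\\
q_{0,b'}&=X^2+Y^2-Z^2-T^2.
\end{aligned}$$
Differentiating and using (2), we get
$$\begin{aligned}
Xf_X+Yf_Y-Zf_Z-Tf_T&=4c_0(X^4+Y^4-Z^4-T^4)+4c_L(X^2Y^2-Z^2T^2)\\
&=4F(\mathbf 1_0)\,q_{0,b}\,q_{0,b+b'}+F(\mathbf 1_L)\,q_{a,0}\,q_{a,b'}.
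\end{aligned}\tag{9}$$
Next put $r=XY(X^2+Y^2)+ZT(Z^2+T^2)$ and $s=(XZ+YT)(XT+YZ)$, so that $r-s=(XY-ZT)(X^2+Y^2-Z^2-T^2)$. Then
$$\begin{aligned}
Yf_X+Xf_Y+Tf_Z+Zf_T&=(4c_0+2c_L)\,r+(2c_{L'}+2c_{L''}+c_M)\,s\\
&=2F(\mathbf 1_L)(r-s)+F(\mathbf 1_M)\,s\\
&=F(\mathbf 1_L)\,q_{0,b'}\,q_{a,b'}+\tfrac14F(\mathbf 1_M)\,q_{a',0}\,q_{a+a',0}.
\end{aligned}\tag{10}$$
Both (9) and (10) vanish at $p$. Multiply (9) by $q_{0,0}\,q_{0,b'}$ and (10) by $4q_{0,0}\,q_{a,0}$. By (8), this gives the two claimed equations. ∎

*Proof of Theorem 1.* Suppose $\chi_{18}(\tau)\ne0$, and let $F\in\mathcal Q$ be singular along $\mathcal K_\tau$. Every line and every plane belongs to a flag $L\subset M$, so Lemma 4 gives
$$F(\mathbf 1_U)=(-4)^{\dim U}F(\mathbf 1_0)\,\frac{P_0}{P_U}=\frac{F(\mathbf 1_0)}{H_0}\,(-4)^{\dim U}H_U\qquad(U\subsetneq V).$$
By (2) and (3), $F$ is a multiple of $\mathcal C_\tau$. Lemma 3 supplies a nonzero such $F$. Hence $\mathcal C_\tau$ is itself nonzero and singular along $\mathcal K_\tau$.

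No even theta constant vanishes identically, so the set $\{\chi_{18}\neq0\}$ is dense in $\mathbb H_3$. The identity $(\nabla\mathcal C_\tau)(\Theta(\tau,z))=0$ therefore extends to all $\tau$ by continuity. ∎

**Remark (genus two).** The quartic equation of a Kummer surface is Heisenberg-invariant and singular at $p=\Theta(0)$, where $q_{u,v}(p)=\theta_{u,v}^2$. So (9) and (10) show that it is given by (1), with $M=V=\mathbb F_2^2$ and
$$H_U=\Big(\chi_5\Big/\prod_{a\in U,\,b\in U^\perp}\theta_{a,b}\Big)^2.$$
Here $\chi_5$ is the product of the ten even theta constants. This is the equation of the universal Kummer surface given in [GS].

## 3. Proof of Theorem 2

### The modular action

For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma$ put
$$j=\det(C\tau+D),\qquad z^*=(C\tau+D)^{-\top}z,\qquad \mu=\exp\big(2\pi i\,z^\top(C\tau+D)^{-1}Cz\big).$$
We use the following standard facts. For (a)–(c) see [I2], and for (d) see [I1].

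**(a)** The group $\Gamma$ is generated by $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and the translations of $\tau$ by integral symmetric matrices. The translations $t_b:\tau\mapsto\tau+bb^\top$ with $b\in\{0,1\}^3$ suffice, because these $bb^\top$ generate the integral symmetric matrices additively.

**(b)** There are constant invertible matrices $G_\gamma$, defined up to sign, with $G_{\gamma\delta}=\pm G_\gamma G_\delta$ and
$$\Theta(\gamma\tau,z^*)=j^{1/2}\mu\;G_\gamma\,\Theta(\tau,z).$$
The matrix $G_{t_b}$ multiplies $x_\sigma$ by $i$ if $b\cdot\sigma$ is odd and fixes it otherwise. Also $G_J=\zeta\,8^{-1/2}\big((-1)^{\sigma\cdot\nu}\big)_{\sigma,\nu}$, where $\zeta^4=-1$.

**(c)** We have $\theta_{0,v}(t_b\tau)=\theta_{0,v+b}(\tau)$. If $u$ and $v$ have disjoint supports, then $\theta_{u,v}(-\tau^{-1})=\det(\tau/i)^{1/2}\,\theta_{v,u}(\tau)$.

**(d)** We have $\chi_{18}(\gamma\tau)=j^{18}\chi_{18}(\tau)$.

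For a quartic form $F$ put $\rho(\gamma)F=F\circ G_\gamma$, so that $\rho(\gamma\delta)=\rho(\delta)\rho(\gamma)$. By (b),
$$\rho(t_b)Q_U=\begin{cases}\ \ Q_U&\text{if }b\in U^\perp,\\-Q_U&\text{otherwise,}\end{cases}\tag{11}$$
since in the second case exactly two of the four factors of each monomial are multiplied by $i$. Conjugation by $G_J$ interchanges the sign changes and the permutations that define $\mathcal Q$. So $\rho(\Gamma)$ preserves $\mathcal Q$.

The right action of $\Gamma$ on families $F=(F_\tau)$ of forms in $\mathcal Q$ is
$$(F|\gamma)_\tau=j^{-14}\rho(\gamma)F_{\gamma\tau}.$$
By (b), the value of this form at $x=\Theta(\tau,z)$ is $j^{-16}\mu^{-4}F_{\gamma\tau}(\Theta(\gamma\tau,z^*))$. So this is the weight 16 Jacobi action, lifted to polynomials in $x$. Theorem 2 is an identity between such polynomials.

### Step 1. The family $\mathcal C$ is invariant

It suffices to treat the generators in (a), and by continuity we may assume $\chi_{18}(\tau)\ne0$. Since $G_\gamma\mathcal K_\tau=\mathcal K_{\gamma\tau}$, Theorem 1 shows that $(\mathcal C|\gamma)_\tau$ is a multiple of $\mathcal C_\tau$. So we need only compare one nonzero value.

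For $\gamma=t_b$, facts (c) and (d) give
$$(\mathcal C|t_b)_\tau(\mathbf 1_0)=H_0(t_b\tau)=H_0(\tau)=\mathcal C_\tau(\mathbf 1_0).$$

For $\gamma=J$, take $L=\langle100\rangle$. Then $G_J\mathbf 1_L=\zeta\,2^{-1/2}\,\mathbf 1_{L^\perp}$, while (c) and (d) give $H_{L^\perp}(J\tau)=j^{14}H_L(\tau)$. By (3),
$$(\mathcal C|J)_\tau(\mathbf 1_L)=-\tfrac14\cdot16\,H_L(\tau)=\mathcal C_\tau(\mathbf 1_L).$$

### Step 2. The space $\mathcal Q$ is irreducible under $\rho$

By (11), the $Q_U$ are joint eigenvectors of the $\rho(t_b)$ with distinct characters. So a nonzero stable subspace is spanned by some of the $Q_U$. It contains $Q_0$, because the coefficient of $Q_0$ in $\rho(J)Q_U$ is $-Q_U(1,\dots,1)/64\neq0$. It then contains every $Q_U$, because they all occur in
$$\rho(J)Q_0=-\frac18\sum_{\sigma_1+\sigma_2+\sigma_3+\sigma_4=0}x_{\sigma_1}x_{\sigma_2}x_{\sigma_3}x_{\sigma_4}.$$

### Step 3. The group $\Gamma_0(2)$ acts by monomial matrices

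This is well known, and we include the argument. Let $\gamma\in\Gamma_0(2)$, and let $\phi(z)$ be a coordinate of $G_\gamma\Theta(\tau,z)$. Its zero divisor is invariant under the lattice $\mathbb Z^3+\tau\mathbb Z^3$. By (b) and (5), it is also invariant under $\frac12(\tau C^\top+D^\top)\mathbb Z^3$. Since $C$ is even and $D$ is invertible modulo 2, it is invariant under $\frac12\mathbb Z^3$.

Thus, for $m\in\mathbb Z^3$, the ratio $\phi(z+m/2)/\phi(z)$ is entire and lattice-periodic, hence constant. By (5), $\phi$ is a multiple of a single $\Theta_\sigma$.

### Step 4. Averaging

Let $E:\mathcal Q\to\mathcal Q$ be the projection that keeps only the pure fourth powers of the variables. It has rank one, and $R_\tau=E\,\mathcal C_\tau$. By Step 1,
$$(R|\gamma)_\tau=\rho(\gamma)E\rho(\gamma)^{-1}(\mathcal C|\gamma)_\tau=\rho(\gamma)E\rho(\gamma)^{-1}\,\mathcal C_\tau .$$
By Step 3, $E$ commutes with $\rho(\Gamma_0(2))$. Hence $R$ is invariant under $\Gamma_0(2)$, and the operator
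$$S=\sum_{\gamma\in\Gamma_0(2)\backslash\Gamma}\rho(\gamma)E\rho(\gamma)^{-1}$$
is well defined. Conjugation by any $\rho(\delta)$ permutes the summands, so $S$ is a scalar by Step 2 and Schur's lemma. Its trace is $135$ and $\dim\mathcal Q=15$, so $S=9$. Therefore
$$\sum_{\gamma\in\Gamma_0(2)\backslash\Gamma}R|\gamma=S\,\mathcal C=9\,\mathcal C.\qquad∎$$

**Remark (the space of coefficients).** The facts about the span $W$ of the $H_U$ that serve as input in [GS] now follow as consequences. By Step 1, the map $\ell\mapsto\ell(\mathcal C_\tau)$ is $\Gamma$-equivariant from $\mathcal Q^*$ to functions on $\mathbb H_3$ with the weight 14 action. It is nonzero, hence injective by Step 2, and by (3) its image is $W$. So the fifteen $H_U$ are a basis of $W$, and $W$ is irreducible. The group $\Gamma$ permutes transitively the 135 Göpel octets, that is, the cosets of Lagrangian subspaces that consist of even characteristics. Hence $W$ contains $\chi_{18}/\prod_{(a,b)\in O}\theta_{a,b}$ for every such octet $O$.
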